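\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Norm-controlled factorization]{Norm-controlled factorization in finite-dimensional model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the finite-dimensional case of a factorization problem raised by Baranov, Bessonov and Kapustin: \emph{the model spaces of a family of finite Blaschke products admit Riesz factorization with a uniform constant if and only if the degrees are bounded and the critical values stay away from the unit circle}. For every Blaschke product $\theta$ of degree $n+1\ge2$, the best constant lies between $n^{1/4}/20$ and $20\norm{\theta'}_\infty$.
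\end{abstract}
\maketitle

\section{Introduction}

\noindent
Throughout, $\D$ is the unit disk, $m$ is normalized arc length on the circle $\T$, and $\norm{\cdot}_p$ is the norm of $L^p(m)$. An inner function $\theta$ determines the model space
\[
K_\theta=H^2\ominus\theta H^2,
\]
and the product of two elements of $K_\theta$ lies in
\[
\BB_\theta=\{f\in H^1:\ \theta^2\bar z^{\,2}\bar f\in H^1\}.
\]
By the theorem of F.~Riesz, each $f\in H^1$ is a product of two $H^2$ functions whose norms multiply to $\norm f_1$. To measure how much of this survives in $K_\theta$, define the \emph{factorization constant}
\[
\kappa(\theta)=\sup_{f\in\BB_\theta,\ \norm f_1=1}\
\inf\bigl\{\norm g_2\norm h_2:\ g,h\in K_\theta,\ f=gh\bigr\}.
\]

\medskip\noindent
If sums of products are allowed, the situation is understood. The Paley--Wiener case goes back to Rochberg~\cite{Roch}. Volberg~\cite{Vol} wrote every polynomial of degree $2n$ as a sum of four products of polynomials of degree at most $n$, with norm control independent of $n$. Baranov, Bessonov and Kapustin~\cite{BBK} obtained such a weak factorization of $\BB_\theta$ whenever $\theta$ is one-component, that is, whenever $\{|\theta|<R\}$ is connected for some $R<1$. The converse was proved recently by Bellavita and Virtanen~\cite{BV}, by Looi~\cite{Looi} and by Ma~\cite{Ma}.

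\medskip\noindent
Factorization into a single product is a different problem, because the two factors have to share the zeros of $f$. For a finite Blaschke product a factorization always exists, and the question is whether its size can be controlled. Baranov, Bessonov and Kapustin record this as unknown even for $\theta=z^{n+1}$ \cite[Section~1.3]{BBK}. We answer it for arbitrary configurations of zeros.

\begin{theorem}\label{thm:main}
For a family $\mathcal F$ of non-constant finite Blaschke products, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sup_{\theta\in\mathcal F}\kappa(\theta)<\infty$.
\item The members of $\mathcal F$ have bounded degrees, and their critical values in $\D$ lie in a fixed compact subset of $\D$.
\item There are automorphisms $\psi_\theta$ of $\D$ such that $\sup_{\theta\in\mathcal F}\norm{(\theta\circ\psi_\theta)'}_\infty<\infty$.
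\end{enumerate}
\end{theorem}

\noindent
The condition on critical values is the one found in~\cite{BV,Looi,Ma} for weak factorization. The new obstruction is the degree, and no placement of the zeros can remove it.

\begin{theorem}\label{thm:bounds}
Every Blaschke product $\theta$ of degree $n+1\ge2$ satisfies
\[
\frac{n^{1/4}}{20}\le\kappa(\theta)\le20\,\norm{\theta'}_\infty .
\]
\end{theorem}

\noindent
The proof of the lower bound resembles the scheme of~\cite{BV}, which also appears in~\cite{Looi}. There, a test function that can be moved by disk automorphisms turns a norm estimate into a pointwise lower bound for the hyperbolic derivative. A descent flow then turns this bound into the connectedness of a level set. We work on the space of pairs of boundary points instead of the disk. A small value of $\kappa(\theta)$ forces every critical point of a certain function on that space to be a nondegenerate minimum. The descent flow then makes the space simply connected, which is impossible because it is a cylinder.

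The upper bound comes from a random splitting of the zeros. The closest earlier result that we know is Yulmukhametov's splitting of entire functions with logarithmic error~\cite{Yul}; we do not use it.

\medskip\noindent
Section~\ref{sec:prelim} translates the problem into the language of binary forms. Sections~\ref{sec:central} and~\ref{sec:flow} contain the two steps of the lower bound, and Section~\ref{sec:split} contains the splitting argument. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:cons} gives applications and states what remains open.

\section{Preliminaries: polynomials, binary forms, and moments}\label{sec:prelim}

\noindent
Let $\PP_k$ be the space of polynomials of degree at most $k$. Suppose that $\theta$ has zeros $\lambda_0,\dots,\lambda_n$, and put $D(z)=\prod_j(1-\bar\lambda_jz)$. On $\T$ the function $\theta$ is a unimodular multiple of $z^{n+1}\bar D/D$, whence
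\begin{equation}\label{eq:poly}
K_\theta=\PP_n/D,\qquad \BB_\theta=\PP_{2n}/D^2 .
\end{equation}
In particular, $\BB_\theta$ is exactly the set of products of two elements of $K_\theta$. The reproducing kernel $k_\lambda(z)=(1-\overline{\theta(\lambda)}\theta(z))/(1-\bar\lambda z)$ extends continuously to $\overline\D\times\overline\D$, and $\norm{k_\lambda}_2^2=|\theta'(\lambda)|$ for $\lambda\in\T$.

If $\psi$ is an automorphism of $\D$, then $g\mapsto\sqrt{\psi'}\,(g\circ\psi)$ maps $K_\theta$ unitarily onto $K_{\theta\circ\psi}$; see the proof of \cite[Proposition~3.2]{BV}. The induced map on products, $f\mapsto\psi'(f\circ\psi)$, preserves the $L^1$ norm. Therefore
\begin{equation}\label{eq:cov}
\kappa(\theta\circ\psi)=\kappa(\theta).
\end{equation}

\medskip\noindent
For the lower bound we allow an arbitrary finite positive measure $\nu$ on $\T$ with infinite support. Let $\kappa_n(\nu)$ be the least constant such that every $p\in\PP_{2n}$ has a factorization $p=qr$ with $q,r\in\PP_n$ and
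\[
\norm q_{L^2(\nu)}\norm r_{L^2(\nu)}\le\kappa_n(\nu)\norm p_{L^1(\nu)} .
\]
This constant is at least $1$, and it does not change when $\nu$ is multiplied by a positive number. By~\eqref{eq:poly}, $\kappa(\theta)=\kappa_n(|D|^{-2}m)$.

Let $\VV_k$ be the space of homogeneous polynomials of degree $k$ in $\xi=(\xi_1,\xi_2)$, with complex coefficients. The formula
\[
\widehat q(\xi)=(\xi_1-i\xi_2)^k\,q\Bigl(\frac{\xi_1+i\xi_2}{\xi_1-i\xi_2}\Bigr)
\]
identifies $\PP_k$ with $\VV_k$ and is compatible with products. If $\xi=(\cos\frac t2,\sin\frac t2)$ with $0\le t<2\pi$, then $|\widehat q(\xi)|=|q(e^{it})|$. We may thus regard $\nu$ as a measure on this half-circle and work with $\VV_n$ and $\VV_{2n}$. A nonzero form has only finitely many zeros there, so it has positive norm in every $L^p(\nu)$.

\medskip\noindent
Consider the surface of real quadratic forms
\[
\HH=\{\alpha\xi_1^2+\beta\xi_1\xi_2+\gamma\xi_2^2:\ \beta^2-4\alpha\gamma=1\}.
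\]
Its equation reads $\beta^2+(\alpha-\gamma)^2=1+(\alpha+\gamma)^2$, so $\HH$ is diffeomorphic to the cylinder $\T\times\R$. Each $Q\in\HH$ is a product $\ell_1\ell_2$ of real linear forms with $\det(\ell_1,\ell_2)=\pm1$. The zeros of $\ell_1$ and $\ell_2$ are two points of $\T$, and the sign of $Q$ distinguishes the two arcs between them.

Fix $n\ge7$, put $\delta=n^{-1/2}$, and define
\begin{equation}\label{eq:Phi}
\Phi(Q)=\delta\int_{\{Q>0\}}|Q|^n\,d\nu+\int_{\{Q<0\}}|Q|^n\,d\nu,\qquad Q\in\HH .
\end{equation}
For $Q=\ell_1\ell_2$ and $0\le k\le2n$, introduce the moments
\[
s_k^\pm=\int_{\{\pm Q>0\}}|\ell_1|^{2n-k}|\ell_2|^k\,d\nu,\qquad s_k=\delta s_k^++s_k^- .
\]

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is of class $C^2$ on $\HH$ and has compact sublevel sets. A form $Q=\ell_1\ell_2$ is a critical point of $\Phi$ if and only if
\begin{equation}\label{eq:crit}
\delta s_{n-1}^+=s_{n-1}^-,\qquad \delta s_{n+1}^+=s_{n+1}^- .
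\end{equation}
If the Hessian at a critical point is not positive definite, then
\begin{equation}\label{eq:saddle}
s_{n-2}\,s_{n+2}\le\Bigl(\frac{n+1}{n-1}\Bigr)^2s_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi(Q)=\int\phi(Q)\,d\nu$, where $\phi(t)=\delta t^n$ for $t\ge0$ and $\phi(t)=|t|^n$ for $t<0$. Since $\phi$ is $C^2$, so is $\Phi$. The sublevel sets are compact because $\HH$ is closed and $\Phi(Q)\ge\delta\norm Q_{L^n(\nu)}^n$.

A chart of $\HH$ near $Q$ is given by
\[
Q_{u,v}=u\ell_1^2+\sqrt{1+4uv}\;\ell_1\ell_2+v\ell_2^2
=Q+(u\ell_1^2+v\ell_2^2)+2uv\,Q+O(u^2v^2).
\]
Taylor's formula for $\phi$ yields
\begin{align*}
\Phi(Q_{u,v})=s_n&+nu\,(\delta s_{n-1}^+-s_{n-1}^-)+nv\,(\delta s_{n+1}^+-s_{n+1}^-)+2n\,uv\,s_n\\
&+\frac{n(n-1)}2\bigl(u^2s_{n-2}+2uv\,s_n+v^2s_{n+2}\bigr)+o(u^2+v^2).
\end{align*}
The linear terms give~\eqref{eq:crit}. The quadratic terms add up to
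\[
\frac n2\bigl[(n-1)s_{n-2}\,u^2+2(n+1)s_n\,uv+(n-1)s_{n+2}\,v^2\bigr].
\]
The diagonal coefficients are positive. Hence this form fails to be positive definite exactly when~\eqref{eq:saddle} holds.
\end{proof}

\section{The central estimate at a saddle point}\label{sec:central}

\noindent
In the next proposition, \eqref{eq:saddle} concentrates the measure $|Q|^n\nu$ near two points, one on each arc. The equations~\eqref{eq:crit} prevent a factorization from gaining anything by the way it divides the powers of $\ell_1$ and $\ell_2$. We add one simple zero at the heavier of the two points, and this zero cannot be divided.

\begin{proposition}\label{prop:central}
Let $n\ge7$. If $\Phi$ has a critical point at which the Hessian is not positive definite, then $\kappa_n(\nu)\ge n^{1/4}/20$.
\end{proposition}

\begin{proof}
Let $Q=\ell_1\ell_2$ be such a point. At least one of the sets $\{\pm Q>0\}$ has positive measure, and by~\eqref{eq:crit} both do. So all the moments are positive.

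Replacing $(\ell_1,\ell_2)$ by $(t\ell_1,\ell_2/t)$, $t>0$, multiplies $s_k^\pm$ by $t^{2n-2k}$ and preserves \eqref{eq:crit} and~\eqref{eq:saddle}. After such a replacement, and after multiplying $\nu$ by a constant, we may assume that
\[
s_{n-1}^-=s_{n+1}^-=\delta s_{n-1}^+=\delta s_{n+1}^+=1 .
\]
By the Cauchy--Schwarz inequality, both sequences $(s_k^\pm)$ are logarithmically convex. Consequently,
\begin{equation}\label{eq:convex}
s_k^-\ge1,\quad\delta s_k^+\ge1\quad(k\ne n),\qquad\qquad s_n^-\le1,\quad\delta s_n^+\le1 .
\end{equation}

Put $\tau=(n+1)/(n-1)\le4/3$. We have $s_{n\pm2}\ge2\ge s_n$, so~\eqref{eq:saddle} gives $s_n\ge2/\tau$ and $s_{n-2}s_{n+2}\le4\tau^2$. It follows that
\begin{equation}\label{eq:moments}
\delta s_n^+\ge\frac2\tau-1\ge\frac12,\qquad s_{n-2}\le2\tau^2<4,\qquad s_{n-2}^-<3 .
\end{equation}
The inequality $(s_{n-2}-2)(s_{n+2}-2)\ge0$ gives $s_{n-2}+s_{n+2}\le2+2\tau^2$. With $\eta=\tau-1=2/(n-1)$, we obtain
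\begin{equation}\label{eq:variance}
\sigma:=s_{n-2}-2s_n+s_{n+2}\le2+2\tau^2-\frac4\tau\le8\eta+2\eta^2\le\frac{25}n .
\end{equation}
Here $\sigma$ is the integral of $|Q|^{n-2}(\ell_2^2-\ell_1^2)^2$ against $\nu$, taken with weight $\delta$ on $\{Q>0\}$ and weight $1$ on $\{Q<0\}$.

\medskip\noindent
Our test function is
\begin{equation}\label{eq:test}
f=\ell_1^{\,n+1}\ell_2^{\,n-2}(\ell_2-\ell_1)\in\VV_{2n}.
\end{equation}
It vanishes on $\{Q=0\}$. On $\{Q<0\}$ we have $|\ell_2-\ell_1|=|\ell_1|+|\ell_2|$, so this set contributes $s_{n-2}^-+s_{n-1}^-<4$ to the integral of $|f|$. On $\{Q>0\}$ we have $|\ell_1(\ell_2-\ell_1)|\le|\ell_2^2-\ell_1^2|$, and therefore
\[
\int_{\{Q>0\}}|f|\,d\nu
\le\int_{\{Q>0\}}|Q|^{n-2}\ell_1^2\,|\ell_2^2-\ell_1^2|\,d\nu
\le\Bigl(s_{n-2}^+\,\frac\sigma\delta\Bigr)^{1/2}
\le\frac{10}{\delta\sqrt n}=10 .
\]
Thus
\begin{equation}\label{eq:L1}
0<\norm f_{L^1(\nu)}\le14 .
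\end{equation}

\medskip\noindent
Now let $f=gh$ with $g,h\in\VV_n$. By unique factorization, up to reciprocal scalars and the order of the factors,
\[
g=\ell_1^{\,n-1-k}\ell_2^{\,k}(\ell_2-\ell_1),\qquad h=\ell_1^{\,k+2}\ell_2^{\,n-2-k}
\]
for some $0\le k\le n-2$. We estimate $g$ on $\{Q<0\}$, where $(\ell_2-\ell_1)^2\ge\ell_1^2+\ell_2^2$, and $h$ on $\{Q>0\}$. By \eqref{eq:convex} and~\eqref{eq:moments},
\[
\norm g_{L^2(\nu)}^2\ge s_{2k}^-+s_{2k+2}^-\ge1,\qquad
\norm h_{L^2(\nu)}^2\ge s_{2(n-2-k)}^+\ge\frac1{2\delta}.
\]
Hence every factorization satisfies
\begin{equation}\label{eq:cost}
\norm g_{L^2(\nu)}\norm h_{L^2(\nu)}\ge\frac{n^{1/4}}{\sqrt2}.
\end{equation}
Since $14\sqrt2<20$, the proposition follows from \eqref{eq:L1} and~\eqref{eq:cost}.
\end{proof}

\noindent
We also need the obstruction caused by critical values. It follows from \cite[Propositions~3.1 and~3.2]{BV}, and the short proof below uses their test function.

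\begin{proposition}\label{prop:critical}
If $\theta$ is a non-constant finite Blaschke product, $\lambda\in\D$ and $\theta'(\lambda)=0$, then $\kappa(\theta)^2\,(1-|\theta(\lambda)|^2)\ge1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cov} we may take $\lambda=0$. Then $k_0\in\BB_\theta$, because $\theta^2\bar z^{\,2}\overline{k_0}=\theta\,(\theta-\theta(0))/z^2$ is analytic. If $k_0=gh$ with $g,h\in K_\theta$, then
\[
\norm{k_0}_2^2=k_0(0)=|g(0)h(0)|\le\norm{k_0}_2^2\,\norm g_2\norm h_2 .
\]
So $\norm g_2\norm h_2\ge1$, while $\norm{k_0}_1^2\le\norm{k_0}_2^2=1-|\theta(0)|^2$.
\end{proof}

\section{A geometric lemma for gradient flows}\label{sec:flow}

\noindent
The next lemma plays the role of the retraction lemma \cite[Lemma~4.1]{BV}. It is a standard fact of Morse theory~\cite{Mil}; we include a proof under the regularity that we have.

\begin{lemma}\label{lem:flow}
Let $M$ be a connected smooth Riemannian manifold without boundary, and let $\Phi:M\to\R$ be a $C^2$ function with compact sublevel sets. If the Hessian of $\Phi$ is positive definite at every critical point, then $M$ is simply connected.
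\end{lemma}

\begin{proof}
The vector field $-\nabla\Phi$ is $C^1$, and its trajectories remain in compact sublevel sets. It therefore generates a continuous flow $F_t$ for all $t\ge0$. Along each trajectory, $\int_0^\infty|\nabla\Phi|^2\,dt<\infty$. Hence each trajectory accumulates at a critical point.

For a critical point $p$, choose a closed coordinate ball $B_p$ centered at $p$ which contains no other critical point and on whose boundary $\Phi>\Phi(p)$. The set
\[
U_p=\bigl\{x\in B_p:\ \Phi(x)<\min\nolimits_{\partial B_p}\Phi\bigr\}
\]
is an open neighborhood of $p$, and no trajectory leaves it. Let $W_p$ be the set of points whose trajectories enter $U_p$. The sets $W_p$ are open and cover $M$. They are disjoint, since $p$ is the only critical point at which a trajectory starting in $W_p$ can accumulate. By connectedness, $M=W_p$ for a single $p$.

The open sets $F_t^{-1}(U_p)$ increase with $t$ and exhaust $M$, so any given loop lies in one of them. The flow deforms that loop into the ball $B_p$, where it can be contracted.
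\end{proof}

\section{A random splitting of the zeros}\label{sec:split}

\noindent
Let $Z$ be a set of $2n$ distinct complex numbers and $p(z)=\prod_{a\in Z}(z-a)$. For a subset $A\subset Z$ with $n$ elements, put
\[
q_A(z)=\prod_{a\in A}(z-a),\qquad r_A=p/q_A,\qquad R(A)=\prod_{a\in A}\ \prod_{b\in Z\setminus A}|a-b| .
\]
We choose $A$ at random, with probability proportional to $1/R(A)$, and write $\E$ for the expectation. This is a discrete orthogonal polynomial ensemble. The polynomial $G$ in the next proof comes from the known duality for such ensembles; compare~\cite{Bor}.

\begin{lemma}\label{lem:split}
If $0\notin Z$, then
\[
\E\,\frac{|q_A(0)|}{|r_A(0)|}\le1+\frac{\max_{a\in Z}|a|}{\min_{a\in Z}|a|}.
\]
\end{lemma}

\begin{proof}
In this proof, norms and Gram determinants $\Gamma(\cdot)$ refer to the inner product
\[
\langle F,G\rangle=\sum_{a\in Z}\frac{F(a)\overline{G(a)}}{|p'(a)|}.
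\]
If $\Delta(A)$ is the Vandermonde determinant of $A$, then $\prod_{a\in A}|p'(a)|=|\Delta(A)|^2R(A)$. The Cauchy--Binet formula therefore gives
\[
\Gamma(1,\dots,z^{n-1})=\sum_A\frac1{R(A)},\qquad
\Gamma(z,\dots,z^n)=\sum_A\frac{|q_A(0)|^2}{R(A)} .
\]
Let $\gamma$ be the minimum of $\norm F^2$ over monic polynomials of degree $n$, and let $\gamma_0$ be its minimum over $F\in\PP_n$ with $F(0)=1$. Then
\[
\Gamma(1,\dots,z^n)=\gamma\,\Gamma(1,\dots,z^{n-1})=\gamma_0\,\Gamma(z,\dots,z^n)>0 ,
\]
so the expectation in the lemma equals $\gamma/(\gamma_0|p(0)|)$.

Take $F$ extremal for $\gamma_0$, and let $c$ be its coefficient of $z^n$. Then $|c|^2\gamma\le\gamma_0$. Evaluating the partial fraction expansion of $F^2/p$ at the origin, we find
\[
\frac1{|p(0)|}=\Bigl|c^2-\sum_{a\in Z}\frac{F(a)^2}{a\,p'(a)}\Bigr|
\le\frac{\gamma_0}\gamma+\frac{\gamma_0}{\min|a|}.
\]
The expectation is thus at most $1+\gamma/\min|a|$. It remains to show that $\gamma\le\max|a|$.

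By Lagrange interpolation, for $S\in\PP_{2n-1}$ the sum $\sum_{a\in Z}S(a)/p'(a)$ is the coefficient of $z^{2n-1}$ in $S$. Now take $F$ extremal for $\gamma$, and define $G\in\PP_{2n-1}$ by
\[
G(a)=\overline{F(a)}\,\frac{p'(a)}{|p'(a)|},\qquad a\in Z .
\]
Then $\sum_aa^kG(a)/p'(a)=\langle z^k,F\rangle$, which is $0$ for $0\le k<n$ and $\gamma$ for $k=n$. Taking $S=z^kG$ for $k=0,1,\dots,n$ in turn, we see that $G$ has degree $n-1$ and leading coefficient $\gamma$. The choice $S=zG^2$ now gives
\[
\gamma^2=\sum_{a\in Z}\frac{a\,G(a)^2}{p'(a)}\le\max|a|\cdot\norm F^2=\gamma\max|a| .\qedhere
\]
\end{proof}

\noindent
Lemma~\ref{lem:split} compares the two factors at $0$ and at $\infty$. The law of $A$ is M\"obius invariant, so the comparison can be moved to any pair of points.

\begin{proposition}\label{prop:split}
If $x$ and $y$ are at distance at least $d>0$ from $Z$, then
\[
\E\,|q_A(y)|^2|r_A(x)|^2\le\Bigl(1+\Bigl(1+\frac{|x-y|}d\Bigr)^2\Bigr)\,|p(x)|\,|p(y)| .
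\]
\end{proposition}

\begin{proof}
The case $x=y$ is trivial. Otherwise put $a'=(a-y)/(a-x)$ for $a\in Z$. Since
\[
|a'-b'|=\frac{|x-y|\,|a-b|}{|a-x|\,|b-x|},
\]
this substitution multiplies $R(A)$ by $|x-y|^{n^2}|p(x)|^{-n}$, which does not depend on $A$. Both $|a'|$ and $1/|a'|$ are at most $1+|x-y|/d$. Lemma~\ref{lem:split}, applied to the points $a'$, gives
\[
\E\,\frac{|q_A(y)|\,|r_A(x)|}{|q_A(x)|\,|r_A(y)|}\le1+\Bigl(1+\frac{|x-y|}d\Bigr)^2 .
\]
Multiply both sides by $|p(x)|\,|p(y)|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bounds}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For the lower bound we show that
\begin{equation}\label{eq:weighted}
\kappa_n(\nu)\ge\frac{n^{1/4}}{20}
\end{equation}
for every finite positive measure $\nu$ on $\T$ with infinite support. This is clear for $n\le6$, since $\kappa_n(\nu)\ge1$. Let $n\ge7$. The cylinder $\HH$ is connected but not simply connected. By Lemmas~\ref{lem:Phi} and~\ref{lem:flow}, the function~\eqref{eq:Phi} must have a critical point at which the Hessian is not positive definite. Proposition~\ref{prop:central} then gives~\eqref{eq:weighted}.

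\medskip\noindent
For the upper bound put $L=\norm{\theta'}_\infty$. Then $L\ge\int_\T|\theta'|\,dm=n+1\ge2$. We use the known Bernstein inequality $\norm{g'}_2\le L\norm g_2$ for $g\in K_\theta$, and recall its proof from~\cite{Bar}. For $\lambda\in\D$, the function $zk_\lambda^2$ differs from $z/(1-\bar\lambda z)^2$ by an element of $\theta H^2$. Hence
\[
g'(\lambda)=\int_\T g\,\overline{zk_\lambda^2}\,dm ,
\]
and this persists for $\lambda\in\T$ by continuity. The kernel $|k_\lambda(z)|^2$ is symmetric on $\T\times\T$, and its integral in either variable is at most $L$. Schur's test gives the inequality.

Let $\rho=1-1/(2L)$ and $g_\rho(z)=g(\rho z)$. Since $1-\rho^k\le k(1-\rho)$, we have $\norm{g-g_\rho}_2\le(1-\rho)\norm{g'}_2\le\frac12\norm g_2$. Thus
\begin{equation}\label{eq:dilate}
\norm g_2\le2\norm{g_\rho}_2,\qquad g\in K_\theta .
\end{equation}

Let $f=p/D^2\in\BB_\theta$. By finite-dimensional compactness, the functions that admit a factorization with constant $20L$ form a closed set. We may therefore assume that $p$ has $2n$ distinct nonzero zeros, no two of which are symmetric with respect to $\T$. For $a\ne0$ we have $|z-a|=|a|\,|z-1/\bar a|$ on $\T$. So reflecting a zero changes neither the ratio $\norm g_2\norm h_2/\norm f_1$ for corresponding factorizations nor the degrees of the factors. Hence we may also assume that $p$ is monic and that its zero set $Z$ lies outside $\D$.

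For $|x|=|y|=\rho$, Proposition~\ref{prop:split} applies with $d=1/(2L)$. Its constant is at most $1+(1+4L)^2\le25L^2$. Divide by $|D(x)D(y)|^2$ and integrate in $x$ and $y$. With $g=q_A/D$ and $h=r_A/D$, we get
\[
\E\,\norm{g_\rho}_2^2\norm{h_\rho}_2^2\le25L^2\norm{f_\rho}_1^2\le25L^2\norm f_1^2 .
\]
By~\eqref{eq:dilate}, some choice of $A$ gives $f=gh$ with $\norm g_2\norm h_2\le20L\norm f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Blaschke products of degree one are automorphisms, with $\kappa=1$, and can be discarded. If (i) holds, then the degrees are bounded by Theorem~\ref{thm:bounds}. The critical values stay away from $\T$ by Proposition~\ref{prop:critical}. This is (ii).

\medskip\noindent
Assume (ii). Let $N$ bound the degrees, and choose $0<r<R<1$ so that all critical values have modulus less than $r$. For $\theta\in\mathcal F$, the hyperbolic derivative
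\[
\frac{(1-|z|^2)|\theta'(z)|}{1-|\theta(z)|^2}
\]
extends continuously to $\overline\D$, with value $1$ on $\T$. It therefore has a positive lower bound on $\{|\theta|>r\}$. By \cite[Lemma~4.1]{BV}, such a bound implies that $\Omega=\{|\theta|<R\}$ is connected.

Now $|\theta(z)|$ is the product of the pseudohyperbolic distances from $z$ to the zeros of $\theta$. Hence $\Omega$ is covered by at most $N$ pseudohyperbolic disks of radius $R^{1/N}$ centered at the zeros. As $\Omega$ is connected and contains the zeros, their mutual hyperbolic distances are bounded in terms of $N$ and $R$. Choose $\psi_\theta$ so that $\theta(\psi_\theta(0))=0$. The zeros $\lambda_j$ of $\theta\circ\psi_\theta$ then lie in a compact subset of $\D$ independent of $\theta$, and
\[
\norm{(\theta\circ\psi_\theta)'}_\infty\le\sum_j\frac{1+|\lambda_j|}{1-|\lambda_j|}
\]
is uniformly bounded. This is (iii).

\medskip\noindent
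Lastly, (iii) implies (i) by \eqref{eq:cov} and the upper bound in Theorem~\ref{thm:bounds}.
\end{proof}

\section{Consequences of Theorem \ref{thm:bounds}}\label{sec:cons}

\subsection{Polynomials with and without weights}
For $\theta=z^{n+1}$, Theorem~\ref{thm:bounds} reads
\begin{equation}\label{eq:monomial}
\frac{n^{1/4}}{20}\le\kappa(z^{n+1})\le20(n+1).
\end{equation}
So there is no absolute constant of the kind asked for in \cite[Section~1.3]{BBK}, but a loss linear in the degree always suffices. By~\eqref{eq:weighted}, the lower bound survives any change of weight on the circle. It also holds on the line.

\begin{corollary}
Let $\mu$ be a positive measure on $\R$ with infinite support such that $\int(1+x^2)^n\,d\mu<\infty$. There is a nonzero $p\in\PP_{2n}$ such that every factorization $p=qr$ with $q,r\in\PP_n$ satisfies
\[
\norm q_{L^2(\mu)}\norm r_{L^2(\mu)}\ge\frac{n^{1/4}}{20}\,\norm p_{L^1(\mu)} .
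\]
\end{corollary}

\begin{proof}
Identify $q\in\PP_k$ with the form $\xi_1^kq(\xi_2/\xi_1)$. At the unit vectors $\pm(1,x)/\sqrt{1+x^2}$ its modulus is $|q(x)|(1+x^2)^{-k/2}$. Apply the proof of~\eqref{eq:weighted} to the image of $(1+x^2)^n\mu$ on the half-circle.
\end{proof}

\subsection{One product against two}
The obstruction in Proposition~\ref{prop:central} does not come from a failure of weak factorization. When $n$ is even, the test function is a sum of two products of controlled size, whatever $\theta$ is.

\begin{corollary}\label{cor:two}
Let $\theta$ be a Blaschke product of odd degree $n+1\ge9$. There are $g_1,h_1,g_2,h_2\in K_\theta$ such that $f=g_1h_1+g_2h_2$ is nonzero and every factorization $f=gh$ in $K_\theta$ satisfies
\[
\norm g_2\norm h_2\ge\frac{n^{1/4}}{20}\bigl(\norm{g_1}_2\norm{h_1}_2+\norm{g_2}_2\norm{h_2}_2\bigr).
\]
\end{corollary}

\begin{proof}
We keep the notation and normalization of Proposition~\ref{prop:central}, and put $P=Q^{n/2-1}$. The test function~\eqref{eq:test} satisfies
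\[
2f=\bigl(P\ell_1^2\bigr)\bigl(P(\ell_2^2-\ell_1^2)\bigr)-\bigl(P\ell_1(\ell_2-\ell_1)\bigr)^2,
\]
and all the factors belong to $\VV_n$. By \eqref{eq:moments} and~\eqref{eq:variance}, the first two have squared $L^2(\nu)$ norms at most $4/\delta$ and $\sigma/\delta$. The product of their norms is thus at most $10$. Integrating separately over $\{Q>0\}$ and $\{Q<0\}$, we find
\[
\norm{P\ell_1(\ell_2-\ell_1)}_{L^2(\nu)}^2\le\frac\sigma\delta+s_{n-2}^-+2s_{n-1}^-+s_n^-\le9+6 .
\]
The total cost of this representation of $f$ is at most $25/2<14$. Now use~\eqref{eq:cost}.
\end{proof}

\noindent
This has a meaning for the truncated Toeplitz operators $A_\varphi g=P_\theta(\varphi g)$ of Sarason~\cite{Sar}, where $P_\theta$ is the orthogonal projection onto $K_\theta$ and $\varphi\in L^\infty(m)$.

\begin{corollary}
For $\theta$ as in Corollary~\ref{cor:two}, there is a linear functional $\Lambda$ of norm one on the space of truncated Toeplitz operators such that every representation $\Lambda(A)=\langle Ag,h\rangle$ with $g,h\in K_\theta$ has $\norm g_2\norm h_2\ge n^{1/4}/20$.
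\end{corollary}

\begin{proof}
The conjugation $C_\theta h=\theta\bar z\bar h$ is an isometry of $K_\theta$ onto itself, and
\[
\langle A_\varphi g,C_\theta h\rangle=\int_\T\varphi z\bar\theta\,gh\,dm .
\]
Put $\Lambda(A)=\langle Ag_1,C_\theta h_1\rangle+\langle Ag_2,C_\theta h_2\rangle$. Then $0<\norm\Lambda\le\norm{g_1}_2\norm{h_1}_2+\norm{g_2}_2\norm{h_2}_2$. If $\Lambda(A_\varphi)=\langle A_\varphi g,C_\theta h\rangle$ for all $\varphi\in L^\infty(m)$, then $gh=f$. Apply Corollary~\ref{cor:two} and normalize $\Lambda$.
\end{proof}

\subsection{Sharpness and remaining questions}
In terms of $\norm{\theta'}_\infty$, the upper bound in Theorem~\ref{thm:bounds} is optimal up to a logarithm. Take the products
\[
\theta_c(z)=\frac{z^2-c}{1-cz^2},\qquad 0<c<1,
\]
which also serve as examples in~\cite{BV,Looi,Ma}. Here $\norm{\theta_c'}_\infty=2(1+c)/(1-c)$. Up to scalars and order, the only factorization of $f=(1-z^2)/(1-cz^2)^2$ in $K_{\theta_c}$ has the factors $(1\pm z)/(1-cz^2)$. Each has squared norm $2/(1-c^2)$, while
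\[
\norm f_1\le2\int_\T\frac{dm}{|1-cz^2|}=O\Bigl(\log\frac e{1-c}\Bigr).
\]
Hence $\kappa(\theta_c)$ is at least a constant multiple of $\norm{\theta_c'}_\infty/\log\norm{\theta_c'}_\infty$.

\medskip\noindent
Two questions are not settled here. First, we do not determine the exact order of growth in~\eqref{eq:monomial}. Second, our argument uses the fact that a rational function has only finitely many zeros to distribute. It does not decide whether $\kappa(\theta)=\infty$ for every inner function that is not a finite Blaschke product.

\end{document}
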